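\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Entanglement Dynamics of Holographic Channels\\
with Arbitrarily Many Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the operator entanglement entropy (OEE) of a two-dimensional
holographic CFT whose evolution is interrupted by any finite number of
projective measurements, on generic intervals and at generic times. From the
AdS/BCFT prescription we derive a line tension formula whose error stays bounded
in the limit of long times and distances. A measured interval is a crack of zero
cost for the minimal cut, and a mirror for light rays. The tension at a point is
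fixed by the Euclidean lengths of the two reflected rays through it, and this
accounts for the backreaction of all the measurements. For one measurement with
equal regulators, the formula corrects an earlier result: the growth coefficients
$1/2$ and $3/2$ come from a missing factor in a geodesic length. Fractional
coefficients do occur for two measurements, which realize $m/(m+3)$ for every
positive integer $m$. If the evolution between measurements is unitary, we show
that no finite density of measurements destroys the volume law in this limit.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Entanglement in a chaotic system is described at large scales by a minimal cut
through spacetime, weighted by a line tension \cite{JHN}. For unitary holographic
dynamics this rule has been derived from extremal surfaces \cite{Mezei,JMV}. In
lattice circuits, measurements remove bonds from the cut and can drive a
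transition from a volume law to an area law \cite{SRN,LCF}. Some dual-unitary
circuits with measurements are exactly solvable \cite{CHVL}.

Less is known in conformal field theory (CFT). Projecting an interval onto a
boundary state inserts a slit in the path integral \cite{Raj}, and the slit is dual
to an end-of-the-world (EOW) brane \cite{NSTW}. Simultaneous projections of the
vacuum and of the thermofield double were studied in \cite{Ant1,Ant2}. The related
problem of splitting a system simultaneously at many points was treated by Schottky
uniformization in \cite{Lap}.

The closest work is that of Goto, Nozaki, Tamaoka and Tan \cite{GNTT}. They studied
the operator entanglement \cite{NNRT} of a channel in which one interval is
measured once. They reported linear growth with fractional coefficients, and
proposed a line tension model in which the measurement opens a hole bounded by
light rays. They left multiple measurements as an open problem, noting that
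backreaction might invalidate the model. They also raised the possibilities that
frequent measurements freeze the dynamics or produce an area law.

\subsubsection*{The goal of this paper}

We solve the problem of multiple measurements in the scaling limit. The measured
intervals may overlap in space and may be timelike separated, and the regulators
and boundary states may all differ. The subsystem is any finite union of input and
output intervals. To our knowledge, no such formula was previously available.

\subsection*{Summary}

\subsubsection*{Line tension picture}

Draw each measured interval as a horizontal mirror in the $(x,t)$ plane. Follow the
left-moving and right-moving light rays through a point, reflecting them at the
mirrors, until both ends of each ray leave the circuit. Let $\beta_L$ and $\beta_R$
be twice the Euclidean times accumulated along them. Our main result is that the
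OEE is the cost of a minimal cut with tension
\begin{equation}\label{tension}
\mathcal T(\dot x)=\frac{\pi c}{6}\left(\frac{|\dot x+1|}{\beta_L(x,t)}
+\frac{|\dot x-1|}{\beta_R(x,t)}\right),
\end{equation}
where motion along a mirror is free. The precise statement is \eqref{main}.

\subsubsection*{Growth coefficients}

In the setting of \cite{GNTT} the tension is uniform, and the growth coefficients
are integers. We confirm this with the exact conformal map and locate the factor
missing from \cite{GNTT}. Two measurements of the same interval emit cold
radiation, and give the coefficients $\frac14,\frac25,\frac12,\frac47,\dots$ even
when all regulators are equal. For unitary evolution between measurements we obtain
a sharp volume-law bound, and the bipartite operator mutual information (BOMI)
between an interval and its copy.

\subsubsection*{The gravity dual}

The dominant saddle joins each slit in the ket to the same slit in the bra. We show
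that every other smooth saddle, handlebody or not, is exponentially smaller.

\subsubsection*{Organization of this paper}

Section \ref{sec:pre} states our assumptions and expresses the OEE through geodesics
on a hyperbolic surface. Section \ref{sec:dyn} gives the main formula and its
consequences. The formula is derived in Section \ref{sec:lt}, using an estimate
proved in Appendix \ref{app}. Section \ref{sec:grav} compares the saddles.

\section{Preliminaries}\label{sec:pre}

\subsection{Operator state of a channel with many projections}

Consider a CFT on a line, with Hamiltonian $H$ and central charge $c$, and let
\begin{equation}
\K=U_M\Pi_MU_{M-1}\cdots U_1\Pi_1U_0,\qquad
U_k=e^{-(\ep_k+it_k)H},\qquad \ep_k,t_k>0 .
\end{equation}
The projector $\Pi_k$ acts on a finite union $V_k$ of disjoint, bounded, closed
intervals. Each measured interval $j$ is projected onto a conformal boundary state
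with boundary entropy $\log g_j\ge0$. The channel of \cite{GNTT} has $M=1$,
$V_1=[P_2,P_1]$ and $\ep_0=\ep_1$; our $t_0$ is their $t_2$.

The channel-state map turns $\K$ into a normalized pure state on the output and
input Hilbert spaces. Let $A$ and $B$ be finite unions of bounded intervals in the
output and the input. The OEE $S_{A\cup B}$ is the von Neumann entropy of $A\cup B$,
and the BOMI is $I_{A,B}=S_A+S_B-S_{A\cup B}$.

Put $T_k=\sum_{j<k}t_j$, $e_k=\sum_{j<k}\ep_j$ and $t_{\rm tot}=T_{M+1}$. The circuit
occupies the strip $0\le t\le t_{\rm tot}$. We call the region $T_k<t<T_{k+1}$
\emph{layer} $k$. The components of $V_k\times\{T_k\}$ are the \emph{cracks}, and
their ends are the \emph{tips}. Let $D$ be the strip cut open along the cracks, so
that the two sides of each crack form a boundary circle.

We work at leading order in $c$ and assume the usual holographic prescription
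\cite{RT,HRT,Tak,FTT}, in the following form.
\begin{itemize}
\item[(H1)] The norm $\tr\K^\dagger\K$ is given by the saddle of largest modulus
among the smooth Euclidean AdS/BCFT solutions, continued to real times. These
solutions are $\mathbb Z_2$ quotients of smooth hyperbolic three-manifolds, with a
wedge attached to each brane of positive tension (see \cite{WWW}).
\item[(H2)] The entropy is $c/6$ times the least total length of geodesics
homologous to the subsystem, continued together with the saddle. Geodesics may end
on branes. The wedge adds $\log g_j$ to the entropy for each end on brane $j$.
\end{itemize}

The \emph{scaling limit} multiplies all positions and all $t_k$ by
$\Lambda\to\infty$, with the $\ep_k$ fixed.

\subsection{The method of images at real times}

The norm is a path integral on a cylinder of circumference $2e_{M+1}$. In terms of
the complex Euclidean time $\theta$, there are slits along $V_k$ at
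$\theta=e_k+iT_k$ for $\K$, and at $\theta=-e_k+iT_k$ for $\K^\dagger$.

Suppose first that all slit times are real. The method of images doubles the
cylinder across the slits. One sheet has the holomorphic coordinate $w=x+i\theta$,
and the other has $w=x-i\theta$. Each side of a slit is glued to its copy by the
translation $w\mapsto w-2i\theta$.

This gluing still makes sense for complex slit times. The slit then lies at
$V_k+i\theta$ on one sheet and at $V_k-i\theta$ on the other. Slits cannot collide
while the real parts of their times stay ordered. After filling in the points
$x=\pm\infty$, we therefore have a holomorphic family of closed Riemann surfaces
$\widehat\Sigma$ over a convex domain of times. Real time evolution only changes
the moduli of $\widehat\Sigma$.

At the physical times, the reflection $w\mapsto\bar w$ exchanges $\K$ with
$\K^\dagger$ and fixes the input and output lines. Let $\Sigma$ be the half of
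$\widehat\Sigma$ belonging to $\K$. It consists of two copies $D_R$ and $D_L$ of $D$,
glued along the cracks, with coordinates
\begin{equation}\label{coords}
w=x-t+ie(t)\quad\text{on }D_R,\qquad w=x+t-ie(t)\quad\text{on }D_L .
\end{equation}
Here $e(t)$ is the piecewise linear function with $e(T_k)=e_k$. Each tip is a cone
point of angle $4\pi$. Each endpoint of $A\cup B$ gives two \emph{marked points} on
$\partial\Sigma$, one on each sheet.

\subsection{Operator entanglement entropy}\label{sec:exact}

Uniformize the interior of $\Sigma$ as $\mathbb H^2/\Gamma$, and let $f$ map its
universal cover to the upper half plane. With UV cutoff $a$, the lengths of a
geodesic between boundary points $p,q$ and of a closed geodesic with holonomy
$\mathsf g\in\Gamma$ are
\begin{equation}\label{lengths}
\ell=\log\frac{(f(p)-f(q))^2}{\pm a^2f'(p)f'(q)},\qquad
2\cosh\frac\ell2=\pm\tr\mathsf g .
\end{equation}
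The signs make the expressions positive, and the lifts of $p,q$ specify the homotopy
class.

When all $t_k$ vanish, the metric $d\rho^2+\cosh^2\!\rho\,ds^2_\Sigma$ on
$\mathbb R\times\Sigma$ is the standard filling $\mathbb H^3/\Gamma$ of
$\widehat\Sigma$ \cite{Krasnov}. The exchange of the two sheets is then an isometry.
Its quotient is $\mathbb R\times D$, in which a totally geodesic annulus joins each
slit of $\K$ to the same slit of $\K^\dagger$. Call this saddle $\mathcal M_*$. We
show in Section \ref{sec:grav} that its continuation dominates at large $\Lambda$.

The geodesics in (H2) are labelled by homotopy classes of \emph{cuts}. A cut $\gamma$
is a finite collection of arcs and loops in $D$. It has one end at each endpoint of
$A\cup B$, and its other ends slide on the cracks. The homology condition is that
each crack carries an even number of ends, because $H_1(D;\mathbb Z_2)$ is generated
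by the crack circles. The two copies of $\gamma$ in $D_R$ and $D_L$ join into a
system of curves $\hat\gamma$ on $\Sigma$.

We now continue the lengths. By Ahlfors--Bers theory, a convex cocompact hyperbolic
three-manifold of fixed marked topology is determined by its conformal boundary, and
its group and developing map depend holomorphically on that boundary \cite{Marden}.
Thus \eqref{lengths} extends to holomorphic functions of all the slit and insertion
times. Whenever these times are Euclidean, the length of $\gamma$ in the tensionless
saddle is half the sum of these functions over the components of $\hat\gamma$. There
are two cases. A component of $\gamma$ with no end on a brane has two images, whose
complex lengths are conjugate. A component ending on a brane doubles to one geodesic,
whose complex length is real by the reflection symmetry.

This half sum is therefore the analytic continuation of the length. As the $t_k$ are
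turned on, the Fuchsian groups $\Gamma$ form a continuous family of fillings of
$\widehat\Sigma$. By uniqueness they are the continued filling. Hence
\begin{equation}\label{exact}
S_{A\cup B}=\min_\gamma\Big[\frac{c}{12}\,\ell(\hat\gamma)
+\sum_{\text{ends on cracks}}\log g_j\Big],
\end{equation}
where $\ell(\hat\gamma)$ is the total length of the geodesics on $\Sigma$ homotopic
to $\hat\gamma$. Homotopically trivial components are discarded. Formula
\eqref{exact} holds at finite $\Lambda$ whenever $\mathcal M_*$ dominates.

\section{Dynamics of OEE and BOMI}\label{sec:dyn}

\subsection{The general formula}

A \emph{ray} is a billiard trajectory in $D$ with slope $dx/dt=\pm1$. At a crack it
reverses its direction in $t$ and keeps its direction in $x$. Each crossing of layer
$k$ advances it by $t_k$ in $x$. A ray therefore makes finitely many reflections, and
each of its ends lies on the input or the output, unless it hits a tip. We assume
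that the circuit is \emph{generic}, meaning that no ray joins two tips.

If a ray crosses layer $k$ a total of $n_k$ times, define
\begin{equation}\label{beta}
\beta=2\sum_{k=0}^Mn_k\ep_k,\qquad s=\frac{\pi c}{3\beta}.
\end{equation}
Let $s_L(x,t)$ and $s_R(x,t)$ belong to the rays which pass through $(x,t)$ at
constant $u=x+t$ and at constant $v=x-t$, respectively. The cost of a path is
\begin{equation}\label{cost}
\mathcal C[\gamma]=\frac12\int_\gamma\big(s_L|du|+s_R|dv|\big),
\end{equation}
which is the integral of \eqref{tension}. Let $\D(p,q)$ be the least cost of a path
from $p$ to $q$, when moving along or across a crack is free.

\medskip\noindent\textbf{Main result.} \emph{Assume (H1) and (H2). For every generic
circuit and every subsystem $A\cup B$ with $n$ endpoints,}
\begin{equation}\label{main}
\boxed{\;S_{A\cup B}=\frac{nc}{6}\log\frac{\ep_0}{a}
+\min_{\text{pairings}}\ \sum_{\text{pairs }(p,q)}\D(p,q)+O(\Lambda^0)\;}
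\end{equation}
\emph{in the scaling limit. The minimum is over all pairings of the $n$ endpoints.}
\medskip

The second term is proportional to $\Lambda$ and does not depend on the boundary
states. Below, $\simeq$ means that only this term is displayed. The derivation in
Section \ref{sec:lt} also gives two useful facts.
\begin{itemize}
\item[(i)] An optimal path can be chosen to consist of straight segments joined by
free motion on cracks. A segment meets a crack either at a tip or vertically.
\item[(ii)] Away from kinks, the growth rate has the form
\begin{equation}\label{rates}
\frac{\partial S_{A\cup B}}{\partial t_M}\simeq
\frac12\sum_{p\in\partial A}\big(\pm s_L(p)\pm s_R(p)\big).
\end{equation}
\end{itemize}

\subsection{One measurement}\label{sec:one}

Take $M=1$, $V_1=V=[P_2,P_1]$ and $A=[X_2,X_1]$. Rays that miss the crack have
$s=\pi c/6(\ep_0+\ep_1)$. Rays reflected from its upper side have
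$s_1=\pi c/12\ep_1$. Let $d(x)$ be the distance from $x$ to $V$.

There is only one homotopy class of arcs from an output point $X$ to the crack.
Evaluating \eqref{cost} on its shortest representative gives
\begin{equation}\label{sigma}
\sigma(X)=\frac s2\big[d(X+t_1)+d(X-t_1)\big]
+\frac{s_1}{2}\,\big|V\cap[X-t_1,X+t_1]\big| .
\end{equation}
The OEE is the smaller of $\sigma(X_1)+\sigma(X_2)$ and the cost of the straight line
along $A$. The possible slopes of $\sigma$ are $0$, $s_1$, $(s+s_1)/2$ and $s$.

For $\ep_0=\ep_1=\ep$ we have $s_1=s=\pi c/12\ep$ and $\sigma(X)=s\max\{t_1,d(X)\}$.
All five cases considered in \cite{GNTT} are then covered by
\begin{equation}\label{single}
S_A\simeq s\,\min\Big\{|A|,\ \max\{t_1,d(X_1)\}+\max\{t_1,d(X_2)\}\Big\}.
\end{equation}
The slopes are $0$, $s$ and $2s$. The slopes $s/2$ and $3s/2$ reported in \cite{GNTT}
do not occur.

\subsubsection*{Comparison with the exact conformal map}

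We can check \eqref{single} with the elliptic map used in \cite{GNTT}. Let
$\kappa=e^{-\pi(P_1-P_2)/2\ep}$, let $K$ be the complete elliptic integral, and set
\begin{equation}
\phi(x)=\frac{\pi}{2K(\kappa^2)}\int_0^{e^{\pi(x-P_2)/2\ep}}
\frac{dq}{\sqrt{(1+q^2)(1+\kappa^2q^2)}} .
\end{equation}
The surface $\Sigma$ is an annulus, and $f=\pm e^{\phi}$ on its two output lines. By
\eqref{lengths}, the geodesic from $X$ to the brane contributes
\begin{equation}\label{elliptic}
\frac{c}{12}\log\frac{4\cosh^2\frac12\big[\phi(X+t_1)-\phi(X-t_1)\big]}
{a^2\,\phi'(X+t_1)\,\phi'(X-t_1)}+\log g .
\end{equation}
As $\kappa\to0$,
\begin{equation}
-\log\big(\ep\,\phi'(x)\big)=\frac{\pi d(x)}{2\ep}+O(1),\qquad
\phi(x)=\frac{\pi}{2\ep}\big|V\cap(-\infty,x]\big|+O(1).
\end{equation}
The denominator of \eqref{elliptic} thus gives the first term of \eqref{sigma}, and
the hyperbolic cosine gives the second.

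In \cite{GNTT} the non-universal part of this contribution is taken to be independent
of time, which amounts to dropping the hyperbolic cosine. For $X<P_2$, the remaining
term takes the successive values
\begin{equation}
s(P_2-X),\qquad \frac s2(t_1+P_2-X),\qquad s\Big(t_1-\frac{P_1-P_2}{2}\Big).
\end{equation}
These are exactly the three expressions in Section 4.2 of \cite{GNTT}. The bulk
calculation in Section 5.2 of that paper agrees with them, but it measures the distance
to one geodesic joining $P_1$ to $P_2$, rather than to the two-dimensional brane.

A known limit shows that the factor is needed. If $A$ lies deep inside a very long $V$,
the problem becomes a global quench from a boundary state. Then $\phi'=\pi/2\ep$, and
\eqref{elliptic} gives $\frac c6\log\cosh(\pi t_1/2\ep)$ per endpoint, up to a constant.
This is the result of \cite{CC,HM}. Without the factor, the entropy would not grow until
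a signal arrived from a tip.

\subsection{Two measurements and fractional coefficients}\label{sec:two}

Take $M=2$, $V_1=V_2=[0,L]$ and $\ep_0=\ep_1=\ep_2=\ep$. Let the measurements be
separated by $t_1=\Delta<L$, with $L/\Delta$ not an integer. Shift the time coordinate
so that the cracks lie at $t=-\Delta$ and $t=0$. Choose
\begin{equation}
A=[-d_0,L+d_0],\qquad 0<t_2<d_0\le\Delta .
\end{equation}

A ray that misses both cracks crosses three layers, and has $s=\pi c/18\ep$. Now trace
back a ray which reaches the output with $L<v<L+\Delta$. It enters the gap between the
cracks and is reflected at $x=v-\Delta,v-2\Delta,\dots$, for as long as these are
positive. It makes $\lfloor v/\Delta\rfloor+3$ layer crossings, so its value of $s_R$ is
\begin{equation}
\hat s(v)=\frac{3s}{\lfloor v/\Delta\rfloor+3}.
\end{equation}
The same count gives $s_L=\hat s(u+\Delta)$ for $L-\Delta<u<L$ and $-\Delta<t<0$.

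The segment from the right endpoint of $A$ to the tip $(L,0)$ costs
\begin{equation}
\sigma_*=\frac s2(d_0+t_2)+\frac12\int_L^{L+d_0-t_2}\hat s(v)\,dv .
\end{equation}
Together with its mirror image and the upper crack, it forms a path of cost $2\sigma_*$.

This path is optimal. The straight line along $A$ costs $2\sigma_*+3sL/2$. By (i), any
other candidate leaves each endpoint along a segment to a tip. From the right endpoint,
a segment to $(0,0)$ crosses all the rays counted in $\sigma_*$. A segment to a tip of
the lower crack must pass to the right of the upper crack. Its $s_L$ term alone is then
at least $\frac s2(d_0+t_2)+\frac12\int_L^{L+\Delta}\hat s\,dv\ge\sigma_*$. The left
endpoint is treated symmetrically.

Hence $S_A\simeq2\sigma_*$, and
\begin{equation}\label{fraction}
\frac{\partial S_A}{\partial t_2}\simeq\frac{m}{m+3}\,s,\qquad
m=\Big\lfloor\frac{L+d_0-t_2}{\Delta}\Big\rfloor .
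\end{equation}
Every positive integer $m$ occurs for a suitable $L/\Delta$. With a uniform tension this
rate would be zero. The growth is entirely due to backreaction: thermal radiation enters
$A$ while colder radiation leaves it.

\subsection{Many measurements with unitary evolution between them}\label{sec:many}

Set $\ep_0=\ep_M=\ep$, and send the intermediate regulators to zero in the leading term
of \eqref{main}. A ray crosses an outer layer exactly once at each of its ends. Every
ray therefore has $\beta=4\ep$, and
\begin{equation}\label{uniform}
\mathcal C[\gamma]=s\int_\gamma\max\{|dx|,|dt|\},\qquad s=\frac{\pi c}{12\ep}.
\end{equation}
This is a continuum version of the minimal cut with broken bonds of \cite{SRN}. By
\eqref{rates}, all growth rates are integer multiples of $s$, for any pattern of
measurements.

\subsubsection*{Volume law}

Suppose that each crack has length at most $L$, and that distinct cracks are at least
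$\delta$ apart in the norm $\max\{|x|,|t|\}$. Their positions may otherwise be arbitrary
or random. Let $A$ be one interval. An optimal path between its endpoints need not visit
any crack twice. If it visits $j$ cracks and costs $sC$, then $C\ge(j-1)\delta$ and
$|A|\le C+jL$. Eliminating $j$, the leading term obeys
\begin{equation}\label{volume}
S_A\ \ge\ s\,\frac{\delta}{L+\delta}\,\big(|A|-L\big).
\end{equation}
The coefficient is sharp. It is attained at large $|A|$ if $V_M$ alternates between
intervals of length $L$ and gaps of length $\delta$. Thus there is no area law at any
$\delta/L>0$ in the scaling limit, however deep the circuit is.

\subsubsection*{Time dependence of BOMI}

Let $A$ and $B$ be the same interval on the output and the input. Since the cracks are
horizontal, a path from the output to the input costs at least $st_{\rm tot}$. A vertical
line attains this value. Therefore
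\begin{equation}\label{bomi}
S_{A\cup B}\simeq\min\{S_A+S_B,\,2st_{\rm tot}\},\qquad
I_{A,B}\simeq\max\{0,\,S_A+S_B-2st_{\rm tot}\},
\end{equation}
where $S_A$ and $S_B$ denote leading terms. For example, in Case 4 of \cite{GNTT} one has
$X_2<P_2<X_1<P_1$ and $t_0=t_1=t$, and we obtain
\begin{equation}
I_{A,B}\simeq2s\max\big\{0,\ \min\{X_1-X_2-2t,\ P_2-X_2-t\}\big\}.
\end{equation}
The qualitative conclusion of \cite{GNTT}, that a measurement can make the BOMI vanish
sooner, holds here precisely when $P_2-X_2<(X_1-X_2)/2$.

\subsubsection*{Frequent measurements}

If an interval $A$ lies inside a component of $V_M$, then
$S_A\simeq s\min\{|A|,2t_M\}$. A measurement resets this entropy, and growth resumes with
no waiting time of order $\Lambda$. Moreover, \eqref{volume} and \eqref{bomi} give
$S_{A\cup B}\simeq2st_{\rm tot}$ whenever $t_{\rm tot}\le\delta(|A|-L)/(L+\delta)$. During
this period the OEE grows exactly as fast as it does without measurements.

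\section{Line tension picture}\label{sec:lt}

We now derive \eqref{main} from \eqref{exact}. The reduction of a hot hyperbolic surface
to strips sewn along a graph is familiar from multiboundary wormholes \cite{MMPR}. Here
the strips turn out to be bundles of reflected light rays.

\subsection{From the surface to a graph}\label{sec:graph}

By \eqref{coords}, the lines $\operatorname{Re}w=\text{const}$ have constant $v$ on $D_R$
and constant $u$ on $D_L$. When such a line reaches a crack, it continues on the other
sheet, on the same side of that crack. These lines are therefore the rays. The length of a
ray in the metric $|dw|$ is $\sum_kn_k\ep_k=\beta/2$.

Four half-rays leave each tip. In a generic circuit they all reach $\partial\Sigma$, so
together they form a cross. Cut $\Sigma$ along these crosses. In each remaining component
the sequence of layers crossed by a ray is constant. The component is thus a flat rectangle,
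which we call a \emph{band}. Band $b$ has height $\beta_b/2$, independent of $\Lambda$, and
width $\lambda_b\propto\Lambda$. Four of the bands are semi-infinite.

For the rest of this section, also subdivide the bands along the rays through the marked
points. Collapsing each ray and each cross to a point gives a map
\begin{equation}
\varpi:\Sigma\to G
\end{equation}
onto a graph whose edges are the bands. The collapsed sets are contractible, and $\varpi$ is
a homotopy equivalence. Give edge $b$ the length $2\pi\lambda_b/\beta_b$.

Let $\alpha$ be a non-contractible loop on $\Sigma$, or an arc between distinct marked points.
The homotopy class of $\varpi(\alpha)$ contains a unique path without backtracking. Let
$|\alpha|_G$ be its length and $k(\alpha)$ the number of edges it traverses. Appendix
\ref{app} shows that
\begin{equation}\label{estimate}
-C\ \le\ \ell(\alpha)-\nu\log\frac{\ep_0}{a}-|\alpha|_G\ \le\ C\big(1+k(\alpha)\big),
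\end{equation}
where $\nu=2$ for an arc and $\nu=0$ for a loop. The constant $C$ is independent of $\Lambda$
and $\alpha$. For a loop the lower bound holds with $C=0$.

\subsection{From the graph to a cut in spacetime}

Since $\frac c{12}\cdot\frac{2\pi}{\beta}=\frac s2$, the cost $\mathcal C[\gamma]$ of a curve
in $D$ is $c/12$ times the length of $\varpi(\hat\gamma)$, with backtracking included. We claim
that
\begin{equation}\label{taut}
\min_{\gamma'\text{ homotopic to }\gamma}\mathcal C[\gamma']=\frac c{12}\,|\hat\gamma|_G .
\end{equation}
The inequality $\ge$ is immediate. For equality we need one spacetime curve whose image does not
backtrack on either sheet. As for shortest paths among planar obstacles \cite{HS}, a taut string
has this property.

Give $D$ the auxiliary metric $dx^2+dt^2$, and let $\gamma'$ be a shortest curve in the class.
Doubling makes $\Sigma$ a flat surface with straight boundaries and cone angles $4\pi$. Its
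universal cover is therefore a CAT(0) space, in which any two points are joined by a unique local
geodesic \cite{BH}.

The double $\hat\gamma'$ is a local geodesic. There are three places to check.
\begin{itemize}
\item Where $\gamma'$ bends around a tip, the angle within $D$ is at least $\pi$. The complementary
angle in $\Sigma$ is at least $2\pi$.
\item Where $\gamma'$ ends on the interior of a crack, it is perpendicular to the crack. Its double
is straight there.
\item Where $\gamma'$ ends on a tip, it makes an angle of at least $\pi/2$ with both sides of the
crack, since otherwise sliding the end would shorten it. Both angles of its double are then at
least $\pi$.
\end{itemize}

Rays are also straight in this metric, because doubling unfolds their reflections. Any two arms of
a cross meet at angles of at least $\pi$. Each lifted ray or cross is therefore convex, and a lift
of $\hat\gamma'$ meets it in a connected set. So the image of this lift in the universal cover of
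$G$ never returns to a point that it has left. This proves \eqref{taut}. The shape of $\gamma'$
gives statement (i).

\subsection{Completion of the derivation}

For every cut, $\hat\gamma$ contains exactly $n$ arcs, and its other components are loops. The lower
bound in \eqref{estimate}, together with $\log g_j\ge0$, gives
\begin{equation}
S_{A\cup B}\ \ge\ \frac{nc}6\log\frac{\ep_0}a+\frac c{12}\min_\gamma|\hat\gamma|_G-\frac{ncC}{12}.
\end{equation}
The minimum exists because $G$ has finitely many edges. All edge lengths are proportional to
$\Lambda$, so a minimizing class can be chosen independently of $\Lambda$. Inserting this class in
\eqref{exact} and using the upper bound in \eqref{estimate} gives the reverse inequality up to
$O(\Lambda^0)$.

By \eqref{taut}, the leading term is the least cost of a cut. Contract each crack to a point. A cut
becomes a graph whose vertices of odd degree are exactly the endpoints of $A\cup B$, so it contains
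edge-disjoint paths that pair them. Conversely, take paths that pair the endpoints and delete their
portions on cracks. Each visit to a crack leaves two ends, so the result is a cut. Crossings can be
resolved without changing the cost, so it does not matter whether cuts are required to be embedded.
This proves \eqref{main}, given the dominance of $\mathcal M_*$ shown in the next section.

Finally, changing $t_M$ does not change the Riemann surface $\Sigma$. It moves the two marked points
of each output endpoint along $G$, with speeds $2\pi/\beta_L$ and $2\pi/\beta_R$. This gives
\eqref{rates}.

\section{Gravitational description}\label{sec:grav}

It remains to show that $\mathcal M_*$ dominates. The mechanism is that a long thin tube favours
fillings in which its circle is contractible, as in \cite{SW}. We give an argument that applies to
the continued saddles.

\subsection{Stress tensor in a band}

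In $\widehat\Sigma$, band $b$ and its reflection form a flat cylinder of circumference $\beta_b$ and
length $\lambda_b$. Any saddle in (H1) continues to a filling $\mathbb H^3/\Gamma'$ with conformal
boundary $\widehat\Sigma=\Omega/\Gamma'$. Here $\Gamma'$ is torsion free, and $\Omega$ is an open
subset of the Riemann sphere. If $F$ is a local inverse of $\Omega\to\widehat\Sigma$, the stress
tensor is the Schwarzian derivative
\begin{equation}
T(w)=\frac c{12}\{F,w\}.
\end{equation}

If the circle of the cylinder is contractible in the filling, $F$ is an injective function of
$z=e^{2\pi w/\beta_b}$ on an annulus. Otherwise the circle has infinite order in $\Gamma'$, and $F$
is an injective function of $w$ on an infinite strip of width $\lambda_b$. Centre $w$ in the band.
As $\Lambda\to\infty$, these domains exhaust $\mathbb C\setminus\{0\}$ and $\mathbb C$,
respectively.

An injective meromorphic function on a disc of radius $r$ has Schwarzian at most $6/r^2$ in modulus
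at the centre \cite{Nehari}. Hence any sequence of our maps, after M\"obius normalization, has a
subsequence converging to an injective meromorphic function on $\mathbb C\setminus\{0\}$ or
$\mathbb C$. Such a function is a M\"obius transformation. It follows that, on the central circle,
\begin{equation}\label{stress}
T(w)\longrightarrow
\begin{cases}
-\pi^2c/6\beta_b^2&\text{if the circle is contractible},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The convergence is uniform over saddles, since the argument applies to any sequence of them.

\subsection{The dominant saddle}

The conformal Ward identity expresses the change in the weight $Z$ of a saddle, under a motion of the
slits, by contour integrals of $T(w)\,dw$ on $\widehat\Sigma$. Both sides are holomorphic in the slit
times, so the identity holds after continuation. Increasing $\Lambda$ inserts a flat cylinder of
length $\lambda_b\,d\Lambda/\Lambda$ in each finite band, and leaves neighbourhoods of the tips
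unchanged. We omit the semi-infinite bands, which contribute equally to all saddles. Then
\begin{equation}\label{ward}
\frac{d\log Z}{d\Lambda}=-\sum_b\frac{\lambda_b}{\Lambda}\oint_b\frac{|dw|}{2\pi}\,T(w)
=\frac{\pi c}{12}\sum_{b\ \text{contractible}}\frac{\lambda_b}{\Lambda\beta_b}+o(1).
\end{equation}
Every term of the last sum is positive and independent of $\Lambda$.

In the filling $\mathbb R\times\Sigma$ every band circle is contractible, because it bounds the disc
$\mathbb R\times(\text{ray})$. No other filling has this property. Indeed, the circles cut
$\widehat\Sigma$ into four discs at infinity and one four-holed sphere for each cross. If all of them
are contractible, Dehn's lemma provides disjoint discs spanning them. Cutting along these discs leaves
pieces bounded by spheres. The pieces are balls, since a hyperbolic three-manifold is irreducible, and
this determines the filling.

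Every competitor therefore misses at least one term in \eqref{ward}. So there are $\eta>0$ and
$\Lambda_0$, independent of the competitor, such that
\begin{equation}
\Big|\frac{Z}{Z_*}\Big|(\Lambda)\le\Big|\frac{Z}{Z_*}\Big|(\Lambda_0)\;
e^{-\eta c(\Lambda-\Lambda_0)},\qquad\Lambda\ge\Lambda_0,
\end{equation}
where $Z_*$ is the weight of $\mathcal M_*$. The prefactor is bounded over competitors, because (H1)
requires a largest saddle to exist at $\Lambda_0$. Hence $\mathcal M_*$ dominates for all large
$\Lambda$.

The backreaction can now be read off from \eqref{stress}. Away from the rays emitted by the tips, the
energy density on the output tends to
\begin{equation}
\langle T_{tt}\rangle=\frac{\pi c}{12}\Big(\frac1{\beta_L^2}+\frac1{\beta_R^2}\Big).
\end{equation}
Near the boundary, the dual is thus a patchwork of boosted BTZ black branes. The parameters
\eqref{beta} in the line tension are their left and right inverse temperatures.

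\section{Discussions and Future directions}

Within the prescription (H1) and (H2), formula \eqref{main} determines the leading OEE of any generic
finite circuit of interval projections. A measurement has two effects. It opens a crack of zero
thickness for the minimal cut, and it redirects the light rays that set the local temperatures. By
\eqref{rates}, fractional growth coefficients require these temperatures to differ. This happens for
unequal outer regulators, or when there is Euclidean evolution between measurements.

The result has a definite range. It concerns postselected outcomes that are conformal boundary states,
and it takes $\Lambda\to\infty$ with the number of measurements fixed. In particular, \eqref{volume}
does not exclude a transition when the spacing of the measurements is comparable to the regulators.

\subsection*{Future directions}

\begin{itemize}
\item \textbf{Measurements on the thermal scale.} Formula \eqref{exact} still describes
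$\mathcal M_*$ in this regime, but other saddles can compete. An exchange of dominance would be a
natural candidate for a measurement-induced transition.
\item \textbf{Free and rational CFTs.} The surface $\Sigma$ and its bands do not depend on the theory.
We expect the two ends of each ray to carry an entangled pair of quasiparticles in a free CFT, but we
have not derived this.
\end{itemize}

\appendix

\section{Geodesic lengths in the scaling limit}\label{app}

We prove \eqref{estimate} by viewing $\ell/\pi$ as an extremal length, that is, as the resistance of a
sheet of unit conductivity. We use three standard facts \cite{Ahlfors}. Resistance is conformally
invariant. If every connecting path crosses each of several disjoint regions, the resistance is at least
the sum of their resistances. Finally, the resistance is at most $\int|J|^2$ for any conserved unit
current $J$ between the electrodes (Thomson's principle).

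Fix $r<\frac12\min\{\ep_0,\ep_M\}$. For each vertex of $G$, take the corresponding ray or cross together
with a strip of width $r$ from each adjacent band. We call this a \emph{junction}. There are finitely many
junctions. Their shapes do not depend on $\Lambda$, and they are disjoint for large $\Lambda$. The
half-discs of radius $r$ about the marked points are disjoint and lie inside junctions.

\subsection*{Length as a resistance}

Let $\alpha$ be an arc, and lift its endpoints to $p,q$ in the universal cover of $\Sigma$. The function
$\log[(f-f(p))/(f-f(q))]$ maps the cover to a strip of height $\pi$. The semicircles of radius $a$ about
$p$ and $q$ map, as $a\to0$, to straight crosscuts with real parts
\begin{equation}
\log\frac{a|f'(p)|}{|f(p)-f(q)|}\qquad\text{and}\qquad\log\frac{|f(p)-f(q)|}{a|f'(q)|}.
\end{equation}
Their separation is $\ell(\alpha)$. The resistance between the semicircles is therefore
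$\ell(\alpha)/\pi$, up to terms that vanish with $a$.

For a loop, the cover associated with $\alpha$ is a cylinder of circumference $\ell(\alpha)$ and height
$\pi$. The resistance around it is again $\ell(\alpha)/\pi$.

\subsection*{Lower bound}

The universal cover of $G$ is a tree. Every path from $p$ to $q$ must therefore cross each lifted band on
the path without backtracking. Band $b$ has resistance $2\lambda_b/\beta_b$, which is its edge length
divided by $\pi$.

Every such path also crosses the two half-annuli of radii $a$ and $r$ about $p$ and $q$. Each has
resistance $\pi^{-1}\log(r/a)$. Removing a strip of width $r$ from the first and last bands makes all these
regions disjoint. Hence
\begin{equation}
\ell(\alpha)\ \ge\ |\alpha|_G+2\log\frac ra-\frac{4\pi r}{\min_b\beta_b}.
\end{equation}
For a loop there are no half-annuli and nothing is removed, so $\ell(\alpha)\ge|\alpha|_G$.

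\subsection*{Upper bound}

Outside the junctions, send a uniform unit current through each band on the path without backtracking.
This dissipates at most $|\alpha|_G/\pi$.

In each junction along the way, choose a conserved current that matches the uniform inflow and outflow, and
has no flux through the rest of the boundary. It is obtained from a Neumann problem with bounded data of zero
total flux on a fixed polygonal surface, so its dissipation is finite. There are finitely many choices of
junction, entrance and exit. One constant, independent of $\Lambda$, therefore bounds all of them.

At $p$ and $q$, use the radial unit current between the radii $a$ and $r/2$, and complete it inside the
junction in the same way. Each end dissipates $\pi^{-1}\log(r/a)$ plus a bounded amount. Set the current to
zero everywhere else. The path visits at most $k(\alpha)+1$ junctions, so Thomson's principle gives the upper
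bound in \eqref{estimate}. For a loop, the same construction gives a circulating unit current with no end
contributions.

\end{document}
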